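\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{para}[equation]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Rg}{Ring}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cro}{cr}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\mS}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
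\newcommand{\J}{\mathcal J}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sy}{\mathcal S}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sm}{\wedge}
\newcommand{\op}{\mathrm{op}}
\newcommand{\conj}{/\mathrm{conj.}}

\begin{document}

\title{Formal modules as bimodules over ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede identified the space of ring spectrum maps from $H\mZ$ to the ring spectrum $DB$ of a commutative ring $B$, modulo conjugation, with the groupoid of 1--dimensional formal group laws over $B$. He conjectured the analogue for formal modules over an arbitrary ring $R$. We prove the conjecture in every dimension and for all homomorphisms: the category of formal $R$--modules is equivalent to the $\infty$--category of $HR$--$DB$--bimodules that are finitely generated projective over $DB$. We then determine the connective commutative ring spectra that can take the place of $HR$. When $\pi_0$ is $\mZ$, they are those over which, at every prime, some Steenrod operation fails to be linear.
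\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ring spectrum $DB$ whose modules model the stable homotopy theory of augmented commutative simplicial algebras over a commutative ring $B$ \cite{Sch01}. We show that formal groups and formal modules over $B$ are the same thing as actions on projective $DB$--modules, and we determine which ring spectra may be used to act.

Schwede attached a map of ring spectra $F_*\colon H\mZ\to DB$ to each 1--dimensional commutative formal group law $F$ over $B$. He proved that this gives a weak equivalence from the groupoid of such laws and strict isomorphisms to $\Rg(H\mZ,DB)\conj$, the homotopy orbits of the space of ring spectrum maps under conjugation by the identity component of the homotopy units \cite[Thm.~5.2]{Sch}. His proof rests on a comparison of MacLane cohomology with topological Hochschild cohomology for the symmetric power functors, which he derived from calculations of Franjou and Pirashvili \cite{FP}. He defined similar maps for higher dimensional laws and for formal modules over an associative ring $R$. He conjectured that the comparison, and with it the 1--dimensional theorem, holds for every $R$, noted that his method covers $R=\mZ/n$, and asked for a proof without calculations \cite[12.2, 13.5--13.7]{Sch}. Betley \cite{Bet} later described the point-set maps from $H\mZ$ to a general Gamma-ring; we know of no further work on the derived mapping spaces.

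Our first result contains the conjecture. Let $\FM_R(B)$ be the category of formal $R$--modules over $B$, of all dimensions and with all homomorphisms. Let $\Bim(HR,DB)$ be the $\infty$--category of $HR$--$DB$--bimodule spectra that are finitely generated projective over $DB$.

\begin{introthm}
For every associative ring $R$ and every commutative ring $B$, the construction $F\mapsto F_*$ extends to an equivalence
\[ \kappa\colon\ \FM_R(B)\ \longrightarrow\ \Bim(HR,DB)\ . \]
In particular, for every $n$ the groupoid of $n$--dimensional formal $R$--module laws and strict isomorphisms is weakly equivalent to $\Rg(HR,M_n(DB))\conj$
\end{introthm}

There is a functor $\kappa\colon\FM_{\pi_0R}(B)\to\Bim(R,DB)$ for every connective ring spectrum $R$, and we call $R$ \emph{admissible} if $\kappa$ is an equivalence for all $B$. The sphere spectrum is not admissible. Theorem \ref{dichotomy} shows that $\kappa$ is an equivalence exactly when each mapping space of its target has only finitely many non-zero homotopy groups. In the commutative case there is a criterion that does not mention $DB$. We write $\A_*=\pi_*(H\mF_p\sm H\mF_p)$ for the dual Steenrod algebra.

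\begin{introthm}
A connective commutative ring spectrum $E$ is admissible if and only if, for every residue field $\kk$ of $\pi_0E$ of characteristic $p>0$, the map
\[ \A_*\ \longrightarrow\ \pi_*(H\kk\sm_EH\kk) \]
is not injective. In that case every connective associative $E$--algebra is admissible.
\end{introthm}

For example $MU$, $ko$, $tmf$ and all connective ring spectra with finitely many non-zero homotopy groups are admissible. So the homotopy classes of associative ring spectrum maps $MU\to DB$ are in bijection with the strict isomorphism classes of formal group laws over $B$.

The main new step is Theorem \ref{polynomial}, which implies that MacLane cohomology agrees with topological Hochschild cohomology for \emph{all} polynomial functors over all rings. Homogeneous functors of different degrees are classically separated by the action of scalars. We use the generator $x\in H^2(\CP^\infty;\mZ)$ as a scalar: it acts as $x$ on a linear functor and with leading term $x^j$ on a homogeneous functor of degree $j$. The closest vanishing result we know of is the theorem of Nikolaus and Scholze that chain complexes have no Tate diagonal \cite[Thm.~III.1.10]{NS}; see also \cite{Law}. The reduction to symmetric powers through the augmentation ideal filtration follows the plan of \cite{Sch}, but we carry it out for categories in place of ring spectra.

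\medskip\noindent
{\bf Prerequisites}\quad We use $\infty$--categories as in \cite{HTT,HA}; limits, colimits and smash products are derived. Ring spectra are $E_1$--rings, and commutative ring spectra are $E_\infty$--rings. Formal groups are commutative and finite dimensional. From \cite{Sch} we take the definition and basic properties of $DB$ and of Dold--Puppe stabilization, but not the main theorem.

\bigskip\noindent
{\bf Outline of the paper}

\medskip\noindent
{\bf Section \ref{s-comparison}}\quad We construct $\kappa$, state the theorem for rings and deduce its space level form.

\smallskip\noindent
{\bf Section \ref{s-criterion}}\quad We show that $\kappa$ is an equivalence if certain spectra $O_k(U,V)$ vanish.

\smallskip\noindent
{\bf Section \ref{s-polynomial}}\quad We prove the comparison theorem for polynomial functors. This finishes the case of rings.

\smallskip\noindent
{\bf Section \ref{s-spectra}}\quad For connective ring spectra we show that the vanishing of the $O_k(U,V)$ is also necessary, and we relate it to the dual Steenrod algebra.

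\smallskip\noindent
{\bf Section \ref{s-commutative}}\quad We characterize the admissible commutative ring spectra.

\smallskip\noindent
{\bf Section \ref{s-examples}}\quad We give examples, and we show that the characterization needs commutativity.

\section{The comparison functor}\label{s-comparison}

In this section we define $\kappa$. Unless stated otherwise, $B$ is a commutative ring and $R$ is a connective ring spectrum.

\begin{para}{\bf Formal modules}\quad
Let $\Lc$ be the category of finitely generated projective $B$--modules, and write $\Sy^k$ for the $k$--th symmetric power over $B$. For $L,L'\in\Lc$ we let
\[ N_k(L,L')\ =\ \Sy^k(L^\vee)\otimes_BL' \]
be the module of homogeneous polynomial maps of degree $k$. The category $\C$ has the objects of $\Lc$ and the morphism sets $\C(L,L')=\prod_{k\geq1}N_k(L,L')$, composed by substitution. So a morphism $B^m\to B^n$ is an $n$--tuple of power series in $m$ variables without constant term. The category $\C$ has a zero object, and direct sums are products in $\C$. It contains $\Lc$, and taking linear terms is a retraction $\C\to\Lc$.

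Let $\Pc_R$ be the $\infty$--category of finitely generated free left $R$--modules. For an $\infty$--category $\E$ with finite products, let $\Mod_R(\E)$ be the $\infty$--category of functors $\Pc_R^{\op}\to\E$ that preserve finite products. If $\E$ is an ordinary category, such functors factor uniquely through the homotopy category $\Pc_{\pi_0R}^{\op}$, so they are the $\pi_0R$--module objects of $\E$. Thus
\[ \Mod_R(\C)\ =\ \FM_{\pi_0R}(B) \]
is the category of formal groups $F$ over $B$ with a ring map $\pi_0R\to\mathrm{End}(F)$. As in \cite[13.6]{Sch}, the action on the tangent space is not prescribed. We call the objects of $\Mod_R(\Lc)$ \emph{linear} formal modules.
\end{para}

\begin{construction}\label{stabilization}
Let $\E$ be a simplicially enriched category with a zero object and finite products, both in the enriched sense. For an object $L$ and a finite pointed set $K$, let $L^K$ be the product of copies of $L$ indexed by the non-basepoint elements of $K$; this is contravariant in $K$. We obtain $\Gamma$--spaces
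\[ \underline\E(L,L')\colon\ K\ \longmapsto\ \E(L^K,L')\ . \]
The formula $f\sm g\mapsto f\circ g^K$, for $f\in\underline\E(L',L'')(K)$, makes these the morphism objects of a category enriched over $\Gamma$--spaces with the smash product of \cite{Lyd}. This is the many object form of the endomorphism Gamma-ring of \cite[13.3]{Sch}.

Passage from $\Gamma$--spaces to spectra and then to infinite loop spaces is lax monoidal. It yields a spectrally enriched category and an underlying $\infty$--category $\E^{st}$, with the objects of $\E$. Evaluation at $K=S^0$ gives a functor $\E\to\E^{st}$, natural for product preserving simplicial functors. Since the spectrum of a finite product of $\Gamma$--spaces is the product of the spectra, $\E\to\E^{st}$ preserves finite products and $\E^{st}$ is additive. If all $\underline\E(L,L')$ are very special, then $\E\to\E^{st}$ is an equivalence \cite[Prop.~1.4]{Seg}. For example $\Lc\simeq\Lc^{st}$.
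\end{construction}

The Gamma-ring $\underline\C(B,B)$ is $DB$, as defined in \cite[3.1]{Sch}, and $\pi_0DB=B$. Every object of $\C^{st}$ is a retract of a finite sum of copies of $B$. So $L\mapsto\underline\C(B,L)$ embeds $\C^{st}$ fully faithfully into the finitely generated projective right $DB$--modules. It is an equivalence onto these modules, because $\pi_0$ identifies their homotopy category with $\Lc$ \cite[7.2.2.19]{HA}. An additive functor from $\Pc_R^{\op}$ to right $DB$--modules is an $R$--$DB$--bimodule. Hence composition with $\C\to\C^{st}$ defines a functor
\[ \kappa\colon\ \FM_{\pi_0R}(B)=\Mod_R(\C)\ \longrightarrow\ \Mod_R(\C^{st})\simeq\Bim(R,DB)\ . \]

\begin{theorem}\label{main}
For every associative ring $R$ and every commutative ring $B$, the functor $\kappa\colon\FM_R(B)\to\Bim(HR,DB)$ is an equivalence.
\end{theorem}

The proof takes the next two sections. The case $n=1$ of the following corollary is the statement conjectured in \cite[13.6]{Sch}.

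\begin{corollary}\label{spaces}
For every associative ring $R$ and every $n\geq1$, the construction $F\mapsto F_*$ induces a weak equivalence from the groupoid of $n$--dimensional formal $R$--module laws over $B$ and strict isomorphisms to $\Rg(HR,M_n(DB))\conj$
\end{corollary}

\begin{proof}
Passing to maximal subgroupoids, we have a square of spaces over $\Lc^\simeq$
\[\begin{CD}
\Mod_R(\C)^\simeq @>\kappa>> \Mod_R(\C^{st})^\simeq\\
@VVV @VVV\\
\C^\simeq @>>> (\C^{st})^\simeq
\end{CD}\]
The vertical fibres over $B^n$ are the set of $n$--dimensional laws and the space $\Rg(HR,M_n(DB))$. By naturality of Construction \ref{stabilization}, a law $F\colon\Pc_R^{\op}\to\C$ is sent to the map it induces on endomorphism Gamma-rings, which is $F_*$. The fibres of the lower row over $B^n\in\Lc^\simeq$ are the classifying spaces of the group of strict coordinate changes and of the identity component of the homotopy units of $M_n(DB)$. Both groups act on the vertical fibres by conjugation. So the map in question is the fibre of $\kappa$ over $B^n\in\Lc^\simeq$.
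\end{proof}

\section{Singular extensions and a homological criterion}\label{s-criterion}

We now filter $\C$ by the order of power series and isolate one obstruction at each stage.

\begin{para}\label{functors}{\bf Stabilization of functors}\quad
For a small additive $\infty$--category $\Pc$ and a ring $\Lambda$, let $\F(\Pc,\Lambda)$ be the stable $\infty$--category of functors $F$ from $\Pc$ to the derived category $\D(\Lambda)$ with $F(0)=0$. We write $\hom$ for its mapping spectra. A functor is \emph{additive} if it preserves finite sums.

Suppose that $\Pc$ is an ordinary category. For a finitely generated free abelian group $C$ put $F_C(a)=F(C\otimes a)$, and extend this to $C\in\D(\mZ)_{\geq0}$ by sifted colimits. We abbreviate $F_{\mZ[n]}$ to $F_{[n]}$. There are suspension maps $\Sigma F_C\to F_{\Sigma C}$, and the Dold--Puppe stabilization \cite{DP} is
\[ F_{st}\ =\ \colim_n\ \Sigma^{-n}F_{[n]}\ . \]
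The functor $F_{st}$ is additive, and $F\to F_{st}$ is an equivalence if $F$ is additive. Stabilization commutes with colimits and with precomposition by additive functors. If $F$ takes values in $\Lambda$--modules, then $F_{st}(a)$ is the spectrum of the $\Gamma$--space $K\mapsto F(\widetilde\mZ[K]\otimes a)$. In that case $F\to F_{st}$ is represented by the inclusion of $F$ into MacLane's cubical construction $QF$, hence by a map of reduced functors to simplicial modules; see \cite{JM} and \cite[8.9]{Sch}.
\end{para}

The dual of a linear formal module $U\colon\Pc_R^{\op}\to\Lc$ is an additive functor $U^\vee\in\F(\Pc_R,B)$. For two linear formal modules we define
\[ O_k(U,V)\ =\ \text{fibre}\,\big(\hom(V^\vee,\Sy^kU^\vee)\longrightarrow\hom(V^\vee,\Sy^k_{st}U^\vee)\big)\ . \]

\begin{theorem}\label{criterion}
If $O_k(U,V)=0$ for all $k\geq2$ and all $U,V\in\Mod_R(\Lc)$, then $\kappa$ is an equivalence.
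\end{theorem}

\begin{para}{\bf Split extensions}\quad
Let $N$ be a functor from $\Lc^{\op}\times\Lc$ to simplicial abelian groups which is reduced in the first variable and degreewise additive in the second. The simplicial category $\Lc\ltimes N$ has the objects of $\Lc$, the morphism spaces $\Lc(L,L')\times N(L,L')$, and the composition
\[ (f,m)\circ(g,n)\ =\ (fg,\ g^*m+f_*n)\ . \]
It has a zero object and finite products. We write $N[1]$ for the bar construction of $N$. For a functor $W\colon\J\to\Lc$ and an $\infty$--category $\E$ over $\Lc$, let $\Lift(W,\E)$ be the space of lifts of $W$ to $\E$.
\end{para}

\begin{lemma}\label{lifts}
There is an equivalence, natural in $N$,
\[ \Lift(W,\Lc\ltimes N)\ \simeq\ \Omega^\infty\,\Sigma\int_{a\in\J}N(Wa,Wa)\ , \]
where the end is formed in spectra.
\end{lemma}

\begin{proof}
We use a theorem of Harpaz, Nuiten and Prasma \cite[Thm.~1.0.3, Cor.~1.0.4]{HNP}. Spectrum objects in $\infty$--categories over $\J$ correspond to spectrum valued functors on the twisted arrow category of $\J$, by taking the fibres of the mapping spaces over each morphism of $\J$. The cotangent complex of $\J$ corresponds to the constant functor $\Sigma^{-1}\mS$.

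The categories $\J\times_\Lc(\Lc\ltimes N[i])$, for $i\geq0$, form a spectrum object. It corresponds to the functor $(a\to a')\mapsto N(Wa,Wa')$, whose limit is the end above. Lifts of $W$ are sections of its $0$--th term, that is, maps from the cotangent complex.
\end{proof}

Let $\C_k$ be the quotient of $\C$ in which terms of degree greater than $k$ are discarded; so $\C_1=\Lc$. Put $N_k^{st}(L,L')=\Sy^k_{st}(L^\vee)\otimes_BL'$.

\begin{lemma}\label{squares}
{\rm(a)} For $k\geq2$ there are cartesian squares of $\infty$--categories over $\Lc$
\[\begin{CD}
\C_k @>>> \C_{k-1}\\
@VVV @VVV\\
\Lc @>0>> \Lc\ltimes N_k[1]
\end{CD}
\qquad\qquad
\begin{CD}
\C_k^{st} @>>> \C_{k-1}^{st}\\
@VVV @VVV\\
\Lc @>0>> \Lc\ltimes N_k^{st}[1]
\end{CD}\]
and a map from the first square to the second which is the canonical functor at each corner.

{\rm(b)} The functors $\C\to\lim_k\C_k$ and $\C^{st}\to\lim_k\C_k^{st}$ are equivalences.
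\end{lemma}

\begin{proof}
(a) Define a simplicial category $\widetilde\C$ with the objects of $\Lc$ as follows. An $i$--simplex of $\widetilde\C(L,L')$ is a tuple $(f_0,\dots,f_i)$ of morphisms of $\C_k$ with the same image in $\C_{k-1}$, and composition is componentwise. The functor $\widetilde\C\to\C_{k-1}$ is a weak equivalence. If $f,g$ have linear terms $f',g'$, and $m,n$ are homogeneous of degree $k$, then
\[ (f+m)\circ(g+n)\ =\ f\circ g+(g')^*m+f'_*n \]
in $\C_k$. So $(f_0,\dots,f_i)\mapsto(f_0';\,f_1-f_0,\dots,f_i-f_{i-1})$ defines a functor $\widetilde\C\to\Lc\ltimes N_k[1]$. Its strict pullback along the zero section is $\C_k$. This gives the first square, with $\widetilde\C$ as the model for $\C_{k-1}$. All four functors preserve products, so we can apply Construction \ref{stabilization} to it.

On morphism $\Gamma$--spaces the square is objectwise a pullback of simplicial abelian groups along a surjection. Hence it is cartesian on mapping spaces both before and after stabilization. So in both cases the functor from the upper left corner to the pullback is fully faithful. It is essentially surjective, because all functors are the identity on objects and the zero section is an isomorphism on homotopy categories.

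It remains to identify the lower right corner of the stabilized square. Consider
\[ (\Lc\ltimes N_k[1])^{st}\ \longrightarrow\ (\Lc\ltimes N_k^{st}[1])^{st}\ \longleftarrow\ \Lc\ltimes N_k^{st}[1]\ . \]
The first functor is an equivalence since $\Sy^k\to\Sy^k_{st}$ induces stable equivalences of $\Gamma$--spaces. The second is an equivalence since the morphism $\Gamma$--spaces of its source are very special. Both are compatible with the projections, the zero sections and the functors from $\Lc\ltimes N_k[1]$.

(b) The first functor is clearly fully faithful. For the second, additivity reduces full faithfulness to the object $B$. There it says that $DB$ is the homotopy limit of its truncations, which is shown in the proof of \cite[Lemma~6.1]{Sch}. Both functors are essentially surjective because equivalences lift along each step of the towers. Indeed, a morphism of $\C_k$ is invertible if its linear term is, and each $\C_k^{st}$ has homotopy category $\Lc$, since $\Sy^i_{st}$ is connected for $i\geq2$.
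\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
It suffices to show that $\kappa$ induces an equivalence on the space of functors from the ordered set $[n]$, for every $n$. We check this on the fibres over a functor $[n]\to\Mod_R(\Lc)$, which we write as $W\colon\J=\Pc_R^{\op}\times[n]\to\Lc$. The functors $\C\to\Lc$ and $\C^{st}\to\Lc$ preserve products and detect equivalences. So every lift of $W$ preserves products in the first variable, and the map on fibres is
\[ \Lift(W,\C)\ \longrightarrow\ \Lift(W,\C^{st})\ . \]

By Lemma \ref{squares}~(b) we may replace $\C$ by $\C_k$. The case $k=1$ is clear. By Lemmas \ref{squares}~(a) and \ref{lifts}, the step from $k-1$ to $k$ requires only that
\[ \int_{a\in\J}N_k(Wa,Wa)\ \longrightarrow\ \int_{a\in\J}N_k^{st}(Wa,Wa) \]
is an equivalence. We form the end over $\Pc_R^{\op}$ first. This exhibits the map as a limit of maps
\[ \int_{a\in\Pc_R^{\op}}N_k(Ua,Va)\ \longrightarrow\ \int_{a\in\Pc_R^{\op}}N_k^{st}(Ua,Va) \]
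for linear formal modules $U$ and $V$. Since $N_k(Ua,Va)=\hom_B(V^\vee a,\Sy^kU^\vee a)$, and likewise for $N_k^{st}$, the fibre of the last map is $O_k(U,V)$.
\end{proof}

\section{Cohomology of polynomial functors}\label{s-polynomial}

In this section $\Pc$ is a small ordinary additive category, $\Lambda$ is any ring and $\F=\F(\Pc,\Lambda)$. We write $\cro_jF$ for the $j$--th cross-effect of $F$, and $\Delta\colon\Pc\to\Pc^j$ for the diagonal. A functor $F$ is \emph{polynomial of degree at most $k$} if $\cro_{k+1}F=0$. It is \emph{connective} if its values lie in $\D(\Lambda)_{\geq0}$.

\begin{construction}\label{operations}
The space of maps from $\mZ$ to $\mZ[2]$ in $\D(\mZ)$ is $\CP^\infty$. So functoriality of $F_C$ in $C$ gives a pointed map $\CP^\infty\to\map(F,F_{[2]})$, with adjoint
\[ \widetilde C_*(\CP^\infty;\mZ)\otimes_\mZ F\ \longrightarrow\ F_{[2]}\ . \]
Restriction to the homology class of $\CP^j$ defines operations
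\[ \beta_j\colon\ \Sigma^{2j}F\ \longrightarrow\ F_{[2]}\ ,\qquad j\geq1\ . \]
These are natural transformations between colimit preserving endofunctors of $\F$, and $\beta_1$ is the double suspension map.

If $X\in\F$ is additive, then $C\mapsto X_C(a)$ preserves all colimits. So it has the form $X(a)\sm_{H\mZ}C$ for a natural right action of $H\mZ$ on $X(a)$. Together with the left action coming from $\Lambda$, this makes $X(a)$ a module over $H\mZ\sm H\mZ$. The map $\beta_1$ is an equivalence for $X$, and we put
\[ \theta_j\ =\ \beta_1^{-1}\beta_j\colon\ \Sigma^{2j-2}X\ \longrightarrow\ X\ . \]
On $X(a)$ this is multiplication by the image of $[\CP^j]$ under the map induced in homology by $x\colon\Sigma^\infty\CP^\infty\to\Sigma^2H\mZ$. We denote that element also by $\theta_j\in\pi_{2j-2}(H\mZ\sm H\mZ)$. We say that $X$ is \emph{$\theta_j$--torsion} if the mapping telescope $X[\theta_j^{-1}]$ is zero.
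\end{construction}

\begin{theorem}\label{polynomial}
Let $F\in\F$ be connective and polynomial of degree at most $k$. Let $X\in\F$ be additive and $\theta_j$--torsion for $2\leq j\leq k$. Then
\[ \hom(X,F)\ \longrightarrow\ \hom(X,F_{st}) \]
is an equivalence.
\end{theorem}

We need two lemmas. Part (a) of the first is Pirashvili's vanishing lemma \cite{Pir}; it holds with the same proof when $\Pc$ is an additive $\infty$--category.

\begin{lemma}\label{vanishing}
Let $X\in\F$ be additive.

{\rm(a)} If $M\colon\Pc^j\to\D(\Lambda)$ is reduced in each variable and $j\geq2$, then $\hom(X,M\Delta)=0$.

{\rm(b)} If $F$ is polynomial, then $\beta_1\colon\Sigma^2F\to F_{[2]}$ induces an equivalence on $\hom(X,-)$.
\end{lemma}

\begin{proof}
(a) The sum functor is adjoint to $\Delta$ on both sides. So $\hom(X,M\Delta)$ is the product of the spectra $\hom(X\circ\mathrm{pr}_i,M)$. The projection $\mathrm{pr}_i$ is adjoint on both sides to the inclusion of the $i$--th factor of $\Pc^j$, on which $M$ vanishes.

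(b) The simplicial circle exhibits $F_{[1]}(a)$ as the realization of $n\mapsto F(a^{\oplus n})$. The $n$--th quotient of the skeleton filtration is $\Sigma^n(\cro_nF)\Delta$, and the inclusion of the 1--skeleton is the suspension map $\Sigma F\to F_{[1]}$. The filtration is finite, so by (a) this map induces an equivalence on $\hom(X,-)$. The same applies to the polynomial functor $F_{[1]}$.
\end{proof}

\begin{lemma}\label{invertible}
Let $M$ be a functor from $\Pc^j$ to $\Lambda$--modules which is additive in each variable. Let a finite group $G$ act on $M\Delta$, and put $F=(M\Delta)_{hG}$. Then for every additive $X$, precomposition with $\theta_j$ is invertible on $\hom(X,F)$. In particular $\hom(X,F)=0$ if $X$ is $\theta_j$--torsion.
\end{lemma}

\begin{proof}
For finitely generated free $C$ there is a natural isomorphism of modules
\[ M(C\otimes a,\dots,C\otimes a)\ \cong\ C^{\otimes j}\otimes M(a,\dots,a)\ . \]
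Both sides extend by sifted colimits, so $(M\Delta)_C\simeq C^{\otimes j}\otimes_\mZ M\Delta$, naturally in $C\in\D(\mZ)_{\geq0}$. The map
\[ \CP^\infty=\map(\mZ,\mZ[2])\ \longrightarrow\ \map(\mZ^{\otimes j},\mZ[2]^{\otimes j})=K(\mZ,2j) \]
classifies $x^j$, which takes the value $1$ on $[\CP^j]$. So $\beta_j$ is an equivalence for $M\Delta$. Its source and target commute with colimits, so $\beta_j$ is also an equivalence for $F$.

Let $f$ be a map of any degree from $X$ to $F$. Suppressing suspensions, naturality gives
\[ \beta_j\circ f\ =\ f_{[2]}\circ\beta_j\ =\ f_{[2]}\circ\beta_1\circ\theta_j\ =\ \beta_1\circ f\circ\theta_j\ . \]
Composition with $\beta_j$ is bijective on homotopy classes by the previous paragraph. Composition with $\beta_1$ is bijective by Lemma \ref{vanishing}~(b), since $F$ is polynomial. Hence $f\mapsto f\circ\theta_j$ is bijective. It follows that $\hom(X,F)\simeq\hom(X[\theta_j^{-1}],F)$.
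\end{proof}

\begin{proof}[Proof of Theorem \ref{polynomial}]
We use induction on $k$, splitting off the top layer as in Goodwillie calculus \cite{Goo}. For $k=1$ the functor $F$ is additive and there is nothing to prove. For $k\geq2$ the symmetric functor $M=\cro_kF$ is connective and additive in each variable. The fold map induces
\[ F'=(M\Delta)_{h\Sigma_k}\ \longrightarrow\ F\ . \]
The $k$--th cross-effect of $M\Delta$ is a sum of $k!$ copies of $M$ which $\Sigma_k$ permutes freely. So $F'\to F$ is an equivalence on $\cro_k$, and its cone is connective of degree at most $k-1$. It therefore suffices to show that $F'_{st}$ and $\hom(X,F')$ vanish.

We have $(M\Delta)_{[n]}\simeq\Sigma^{kn}M\Delta$. Hence $\Sigma^{-n}F'_{[n]}$ has no homology below degree $(k-1)n$, and $F'_{st}=0$.

Homotopy orbits preserve connectivity, so $F'$ is the limit of the functors $(\tau_{\leq m}M\Delta)_{h\Sigma_k}$. Each of these is a finite extension of shifts of the functors $((H_iM)\Delta)_{h\Sigma_k}$. Lemma \ref{invertible} applies to the latter, so $\hom(X,F')=0$.
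\end{proof}

\begin{corollary}\label{maclane}
Let $X$ and $F$ be reduced functors from $\Pc$ to $\Lambda$--modules, with $X$ additive and $F$ polynomial. Then
\[ \Ext^m(X,F)\ \longrightarrow\ \mathbb E\mathrm{xt}^m(X,QF) \]
is an isomorphism for all integers $m$.
\end{corollary}

\begin{proof}
For $j\geq2$ the element $\theta_j$ has positive degree, so it acts trivially on the homology of $X$.
\end{proof}

For symmetric powers this is the hypothesis of \cite[Thm.~13.7]{Sch}, which was conjectured there. The corollary does not extend to filtered colimits of polynomial functors, by \cite[Ex.~11.3]{Sch}.

\begin{proof}[Proof of Theorem \ref{main}]
For a ring $R$ the category $\Pc_R$ is ordinary. Corollary \ref{maclane}, with $X=V^\vee$ and $F=\Sy^kU^\vee$, gives $O_k(U,V)=0$. Now Theorem \ref{criterion} applies.
\end{proof}

The next section uses the following statement about arbitrary additive functors.

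\begin{corollary}\label{unbounded}
Let $F\in\F$ be connective and polynomial, and let $X\in\F$ be additive. Then the fibre $O(X)$ of $\hom(X,F)\to\hom(X,F_{st})$ is either zero or has non-zero homotopy groups in arbitrarily high degrees.
\end{corollary}

\begin{proof}
Let $F$ have degree at most $k$. Put $X_1=X$, and for $2\leq j\leq k$ let $X_j$ be the cone of $\theta_j$ on $X_{j-1}$. Then $X_j$ is $\theta_j$--torsion. Torsion functors are closed under cones, so Theorem \ref{polynomial} gives $O(X_k)=0$. There are fibre sequences
\[ O(X_j)\ \longrightarrow\ O(X_{j-1})\ \longrightarrow\ \Sigma^{2-2j}O(X_{j-1})\ . \]
If $O(X_{j-1})$ has a highest non-zero homotopy group, then $O(X_j)$ has the same highest homotopy group. So $O(X)$ cannot have one.
\end{proof}

\section{Actions of connective ring spectra}\label{s-spectra}

We return to a connective ring spectrum $R$. The functors $U^\vee$ and $V^\vee$ factor through $\pi_0\colon\Pc_R\to\Pc_{\pi_0R}$, which lets us apply Section \ref{s-polynomial} to the latter category.

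\begin{lemma}\label{kan}
Let $U,V$ be linear formal modules, and let $W$ be the $B$--$\pi_0R$--bimodule $V^\vee(R)$. Define $X,F\in\F(\Pc_{\pi_0R},B)$ by
\[ X(a)=HW\sm_RHa\ ,\qquad F(a)=\Sy^kU^\vee(a)\ . \]
Then $O_k(U,V)$ is the fibre of $\hom(X,F)\to\hom(X,F_{st})$.
\end{lemma}

\begin{proof}
It suffices to identify $X$ with the left Kan extension of $V^\vee=HW\sm_R-$ along $\pi_0$. The value of that extension at $a$ is the colimit of $HW\sm_Rb$ over the objects $b\in\Pc_R$ with a map $\pi_0b\to a$, or equivalently with a map $b\to Ha$. Like every connective $R$--module, $Ha$ is the colimit of the finitely generated free modules over it.
\end{proof}

\begin{theorem}\label{dichotomy}
For a connective ring spectrum $R$ and a commutative ring $B$ the following are equivalent.
\begin{enumerate}
\item[(a)] The functor $\kappa\colon\FM_{\pi_0R}(B)\to\Bim(R,DB)$ is an equivalence.
\item[(b)] For all linear formal modules $U,V$, the space of bimodule maps from $\kappa U$ to $\kappa V$ has only finitely many non-zero homotopy groups.
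\item[(c)] For all linear formal modules $U,V$ and all $k\geq2$ we have $O_k(U,V)=0$.
\end{enumerate}
Moreover, {\rm(b)} implies {\rm(c)} for each pair $U,V$ separately.
\end{theorem}

\begin{proof}
Condition (a) implies (b) since the source of $\kappa$ is an ordinary category, and (c) implies (a) by Theorem \ref{criterion}.

The space in (b) is the end of $\C^{st}(Ua,Va)$ over $a\in\Pc_R^{\op}$. The $\Gamma$--space $K\mapsto N_k(L^K,L')$ is a retract of $\underline\C(L,L')$, naturally for linear maps in both variables. So the space in (b) has $\Omega^\infty\hom(V^\vee,\Sy^k_{st}U^\vee)$ as a retract. The spectrum $\hom(V^\vee,\Sy^kU^\vee)$ has no homotopy in positive degrees, since both functors take values in modules. Thus (b) implies that the homotopy of $O_k(U,V)$ is bounded above. By Lemma \ref{kan} and Corollary \ref{unbounded} it vanishes.
\end{proof}

Let $\xi_h\in\A_*$, for $h\geq1$, be Milnor's polynomial generators \cite{Mil}. His formula for the coaction on $H^*(\CP^\infty;\mF_p)$ says that the image of $\theta_j$ in $\A_*$, for $j\geq2$, is zero unless $j=p^h$. In that case it is $\xi_h$ if $p$ is odd, and $\xi_h^2$ if $p=2$.

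\begin{lemma}\label{nilpotent}
Suppose that for every prime $p$, and all right and left $\pi_0R$--modules $W$ and $W'$ annihilated by $p$, each $\xi_h$ acts nilpotently on $\pi_*(HW\sm_RHW')$. Then $R$ is admissible.
\end{lemma}

\begin{proof}
Fix $j\geq2$. For arbitrary $\pi_0R$--modules put
\[ Y(W,W')=(HW\sm_RHW')[\theta_j^{-1}]\ , \]
where the two copies of $H\mZ$ act through $W$ and $W'$. For the functor $X$ of Lemma \ref{kan} these are the two actions of Construction \ref{operations}. So by Theorems \ref{polynomial} and \ref{criterion} it suffices to show that $Y$ vanishes.

By hypothesis $Y(W,W')=0$ if $p$ annihilates both modules. Suppose only that $pW=0$. The cone of $p$ on $Y(W,W')$ is an extension of $Y(W,W'/p)$ by $\Sigma Y(W,W'[p])$, where $W'[p]$ is the kernel of $p$. So $p$ acts on $\pi_*Y(W,W')$ both invertibly and as zero, and $Y(W,W')=0$. For arbitrary $W$, the same extension in the first variable now shows that every prime acts invertibly on $Y(W,W')$. But $\theta_j$ also acts invertibly, and it has finite order because $H\mZ\sm H\mZ$ is rationally concentrated in degree $0$. Hence $Y(W,W')=0$.
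\end{proof}

\section{Commutative ring spectra and Steenrod operations}\label{s-commutative}

In this section $E$ is a connective commutative ring spectrum. A residue field of a commutative ring is the residue field at any prime ideal.

\begin{theorem}\label{commutative}
The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is admissible.
\item[(b)] Every connective associative $E$--algebra is admissible.
\item[(c)] For every residue field $\kk$ of $\pi_0E$ of characteristic $p>0$, the map $\A_*\to\pi_*(H\kk\sm_EH\kk)$ is not injective.
\end{enumerate}
\end{theorem}

The first lemma allows us to pass to fields. The second shows that the map in (c) has only two possible kinds of behaviour.

\begin{lemma}\label{fields}
Let $\Lambda$ be a commutative ring and $Y$ a non-zero commutative $H\Lambda$--algebra. Then $Y\sm_{H\Lambda}H\kk\neq0$ for some residue field $\kk$ of $\Lambda$.
\end{lemma}

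\begin{proof}
A filtered colimit of non-zero ring spectra is non-zero. By Zorn's lemma there is an ideal $I$ which is maximal subject to $Y\sm_{H\Lambda}H(\Lambda/I)\neq0$. After base change we may assume that $I=0$. Then $Y\sm_{H\Lambda}-$ kills $\Lambda/f$ for every $f\neq0$, hence it kills every $\Lambda/f$--module. If $fg=0$ with $f,g\neq0$, it kills both $f\Lambda$ and $\Lambda/f$, which contradicts $Y\neq0$. So $\Lambda$ is a domain, and every non-zero element acts invertibly on $Y$. We take $\kk$ to be the field of fractions.
\end{proof}

\begin{lemma}\label{hopf}
Let $\kk$ be a residue field of $\pi_0E$ of characteristic $p$, and put $\Gamma_*=\pi_*(H\kk\sm_EH\kk)$. Then either $\Gamma_*$ is a non-zero free module over $\kk\otimes\A_*$, or every $\xi_h$ has nilpotent image in $\Gamma_*$. The first case occurs exactly when $\A_*\to\Gamma_*$ is injective.
\end{lemma}

\begin{proof}
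We have $\Gamma_0=\kk\otimes_{\pi_0E}\kk=\kk$. So the Hopf algebroid $(\kk,\Gamma_*)$ is a connected Hopf algebra over $\kk$, and $\kk\otimes\A_*\to\Gamma_*$ is a map of Hopf algebras. If this map is injective, then $\Gamma_*$ is free over the source by \cite[Thm.~4.4]{MM}.

Otherwise, a non-zero element of least degree in its kernel is primitive. The primitives of $\A_*$ are spanned by the $\xi_1^{p^s}$ and, for odd $p$, by $\tau_0$. These lie in different degrees, so one of them belongs to the kernel $I$ of $\A_*\to\Gamma_*$. That map comes from a map of commutative $H\mF_p$--algebras, so $I$ is closed under Dyer--Lashof operations. Write $\bar\xi_i$ for the conjugate of $\xi_i$. Steinberger \cite[Thms.~III.2.2, III.2.3]{BMMS} showed that
\[ Q^{p^i}\bar\xi_i=\bar\xi_{i+1}\quad(i\geq1)\ ,\qquad\text{and}\qquad\beta Q^1\tau_0=\pm\bar\xi_1\quad(p\text{ odd})\ . \]
Thus $\bar\xi_1^{\,p^s}\in I$ for some $s$. The Cartan formula gives $Q^{p^{i+s}}(\bar\xi_i^{\,p^s})=\bar\xi_{i+1}^{\,p^s}$, so all $\bar\xi_i^{\,p^s}$ lie in $I$. Each $\xi_h$ is a polynomial without constant term in the $\bar\xi_i$, hence it is nilpotent modulo $I$.
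\end{proof}

\begin{proof}[Proof of Theorem \ref{commutative}]
Clearly (b) implies (a).

Assume (c). Fix $p$ and $h$, and put $\Lambda=\pi_0E/p$. We claim that $\xi_h$ is nilpotent in $\pi_*(H\Lambda\sm_EH\Lambda)$. If not, we apply Lemma \ref{fields} to $(H\Lambda\sm_EH\Lambda)[\xi_h^{-1}]$, once on each side. This gives residue fields $\kk,\kk'$ of $\Lambda$ with $(H\kk\sm_EH\kk')[\xi_h^{-1}]\neq0$. Then $\kk\otimes_{\pi_0E}\kk'\neq0$, so both fields belong to the same prime ideal. This contradicts (c) and Lemma \ref{hopf}, and the claim follows. Now let $R$ be a connective $E$--algebra, and let $W,W'$ be $\pi_0R$--modules annihilated by $p$. The action of $H\mF_p\sm H\mF_p$ on $HW\sm_RHW'$ factors through $H\Lambda\sm_EH\Lambda$. So Lemma \ref{nilpotent} gives (b).

It remains to show that $E$ is not admissible if (c) fails for some $\kk$. We take $B=\kk$. Let $U$ be the 1--dimensional linear formal module given by the map $\pi_0E\to\kk$. Let $V$ be the one given by its composite with the Frobenius of $\kk$. By Theorem \ref{dichotomy} it suffices to show that $O_p(U,V)\neq0$.

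\medskip\noindent
{\bf Step 1\quad Passage to the Tate construction}

For $C\in\D(\kk)$ put $T(C)=(C^{\otimes p})^{t\Sigma_p}$, with tensor powers over $\kk$. The mixed terms in the $p$--th power of a sum or an extension are induced from the subgroups $\Sigma_i\times\Sigma_{p-i}$ with $0<i<p$, which have order prime to $p$. Hence $T$ is exact, as in \cite[Prop.~III.1.1]{NS}. For the same reason the cone of $(L^{\otimes p})_{h\Sigma_p}\to\Sy^p(L)$ is an additive functor of $L\in\Lc$. The source of this map has trivial stabilization, as we saw in the proof of Theorem \ref{polynomial}. So it is the fibre of $\Sy^p\to\Sy^p_{st}$.

By Lemma \ref{vanishing}~(a), $\hom(V^\vee,-)$ vanishes on $(U^\vee)^{\otimes p}$, hence also on its homotopy fixed points. The norm sequence now gives
\[ O_p(U,V)\ \simeq\ \Sigma^{-1}\hom(V^\vee,TU^\vee)\ . \]

\medskip\noindent
{\bf Step 2\quad Reformulation in terms of modules}

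The functor $T$ is lax symmetric monoidal \cite[Thm.~I.3.1]{NS}, so $\Phi=T(\kk)$ is a commutative $H\kk$--algebra. Its homotopy is the Tate cohomology of $\Sigma_p$. This is a Laurent polynomial ring over $\kk$, tensored for odd $p$ with an exterior algebra on one generator. So $\pi_*\Phi$ is an injective cogenerator for its graded modules, and $\hom_\Phi(Y,\Phi)\neq0$ for every non-zero $\Phi$--module $Y$.

The identity is initial among the exact lax symmetric monoidal endofunctors of spectra \cite{Nik}. Applying this to $Z\mapsto T(H\kk\sm Z)$ and composing with the action map $H\kk\sm C\to C$, we get a lax symmetric monoidal transformation $C\to T(C)$ of functors from $\D(\kk)$ to spectra. At $C=\kk$ it is a map of commutative ring spectra $\varphi\colon H\kk\to\Phi$, the Tate valued Frobenius of \cite[IV.1]{NS}. By naturality, $\pi_0\varphi$ is the Frobenius of $\kk$. The induced map $\Phi\sm_{\varphi,H\kk}C\to T(C)$ is an equivalence for $C=\kk$, hence for all $C\in\Lc$.

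Put $S=H\kk\sm H\kk$. We make $\Phi$ a commutative $S$--algebra by using the unit on the left factor and $\varphi$ on the right factor. Let $X$ be the commutative $S$--algebra obtained from $H\kk\sm_EH\kk$ by extending scalars along the Frobenius of the left factor. Additive functors $\Pc_E\to\D(\kk)$ are the same as modules over $H\kk\sm E$. The functor $TU^\vee$ corresponds to the restriction of $\Phi$, and the module of $V^\vee$ has base change $X$. Therefore
\[ \hom(V^\vee,TU^\vee)\ \simeq\ \hom_S(X,\Phi)\ \simeq\ \hom_\Phi(X\sm_S\Phi,\Phi)\ , \]
and it suffices to show that $X\sm_S\Phi\neq0$.

\medskip\noindent
{\bf Step 3\quad Non-vanishing}

Put $S_0=H\kk\sm H\mF_p$. By Lemma \ref{hopf}, $H\kk\sm_EH\kk$ is a non-empty sum of suspensions of $S_0$ as an $S_0$--module. The same then holds for $X$. So the commutative ring spectrum $Y=X\sm_{S_0}\Phi$ is non-zero. The right copies of $H\kk$ in $X$ and in $\Phi$ make $Y$ an algebra over $H(\kk\otimes_{\mF_p}\kk)$. Since $S=S_0\sm_{H\mF_p}H\kk$, we have
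\[ X\sm_S\Phi\ \simeq\ Y\sm_{H(\kk\otimes_{\mF_p}\kk)}H\kk\ . \]
In both $\pi_0X$ and $\pi_0\Phi$, an element $c$ of the right copy of $\kk$ equals the element $c^p$ of the left copy. The left copies are identified in $Y$. Hence the kernel $I$ of the multiplication $\kk\otimes_{\mF_p}\kk\to\kk$ maps to zero in $\pi_0Y$. Lemma \ref{fields} provides a prime ideal at whose residue field $Y$ does not vanish. This prime must contain the maximal ideal $I$, so it equals $I$. Thus $X\sm_S\Phi\neq0$.
\end{proof}

\section{Examples and perspectives}\label{s-examples}

If $R$ is admissible, then restriction $\Bim(H\pi_0R,DB)\to\Bim(R,DB)$ is an equivalence, by Theorem \ref{main}. Taking fibres over the free $DB$--module of rank $n$ shows that
\begin{equation}\label{truncation}
\Rg(H\pi_0R,M_n(DB))\ \longrightarrow\ \Rg(R,M_n(DB))
\end{equation}
is a weak equivalence. We now spell out Theorem \ref{commutative} in the case of formal groups.

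\begin{corollary}\label{integral}
For a connective commutative ring spectrum $E$ with $\pi_0E=\mZ$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is admissible.
\item[(b)] For every $B$, the map from the groupoid of 1--dimensional formal group laws over $B$ and strict isomorphisms to $\Rg(E,DB)\conj$ is a weak equivalence.
\item[(c)] For every prime $p$, some Steenrod operation $H\mF_p\to\Sigma^iH\mF_p$ does not underlie a map of $E$--modules.
\end{enumerate}
These conditions hold if, for every $p$, some Steenrod operation of positive degree is non-zero on the unit class $u\in H^0(E;\mF_p)$.
\end{corollary}

\begin{proof}
The forgetful map from $\pi_*\hom_E(H\mF_p,H\mF_p)$ to the Steenrod algebra is dual to $\A_*\to\pi_*(H\mF_p\sm_EH\mF_p)$. So (a) and (c) are equivalent by Theorem \ref{commutative}. Condition (a) implies (b) as in Corollary \ref{spaces}.

Suppose that (c) fails at $p$. In the proof of Theorem \ref{commutative} we then have $\kk=\mF_p$ and $U=V$. By Theorem \ref{dichotomy}, the infinite loop space $\map(\kappa U,\kappa U)$ has infinitely many non-zero homotopy groups. The loop space of $\Rg(E,D\mF_p)\conj$ at the additive law is a union of its components, so (b) fails.

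The last hypothesis says that the image of $\pi_*(H\mF_p\sm E)\to\A_*$ contains a non-zero element of positive degree. This element dies in $\pi_*(H\mF_p\sm_EH\mF_p)$, because the map $H\mF_p\sm E\to H\mF_p\sm_EH\mF_p$ factors through $H\mF_p\sm_EE=H\mF_p$.
\end{proof}

\begin{example}
The virtual bundle $(L_1-1)(L_2-1)(L_3-1)$ over $(\CP^\infty)^3$ lifts to $BU\langle6\rangle$. The total Steenrod operation multiplies its mod $p$ Thom class by
\[ \prod_{\emptyset\neq I\subseteq\{1,2,3\}}\Big(1+\big(\textstyle\sum_{i\in I}x_i\big)^{p-1}\Big)^{\pm1}\ , \]
where $x_i=c_1(L_i)$. This is not $1$, since the seven polynomials are pairwise coprime. So every connective algebra over $MU\langle6\rangle$ is admissible. Examples are $MU$, $MSO$, $MSpin$ and $MString$, and, through the orientations of \cite{AHR}, also $ko$, $ku$ and $tmf$.
\end{example}

\begin{example}
Let $E=\tau_{\leq m}\mS$. The Atiyah--Hirzebruch spectral sequence for $E^*(\CP^\infty)$ has finitely many non-zero rows, and the targets of its differentials are finite groups. By the Leibniz rule some power $x^N$, with $N\geq1$, survives. Since $P^Nx^N=x^{pN}\neq0$ modulo $p$, we have $P^Nu\neq0$; for $p=2$ read $Sq^{2N}$. A connective ring spectrum with no homotopy above degree $m$ is an $E$--algebra, so it is admissible. In particular all Postnikov sections of the sphere spectrum are admissible. The sphere itself is not, because every Steenrod operation is $\mS$--linear.
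\end{example}

\begin{para}{\bf Non-commutative ring spectra}\quad
Condition (c) of Theorem \ref{commutative} does not suffice without commutativity. Let $R$ be the coproduct, in associative ring spectra, of $H\mZ$ and the free ring spectrum on a class of degree $1$. Then $\pi_0R=\mZ$. The map $\A_*\to\pi_*(H\mF_p\sm_RH\mF_p)$ factors through the finite algebra $\pi_*(H\mF_p\sm_{H\mZ}H\mF_p)$, so it is not injective. However,
\[ \Rg(R,DB)\ \simeq\ \Rg(H\mZ,DB)\times\Omega^{\infty+1}DB\ . \]
The second factor is not contractible for $B=\mF_p$, by \cite[Thm.~3.2~(b)]{Sch}. So \eqref{truncation} is not a weak equivalence, and $R$ is not admissible. For general associative ring spectra the exact criterion is Theorem \ref{dichotomy}. In terms of the Steenrod algebra alone we have proved only the sufficient condition of Lemma \ref{nilpotent}.
\end{para}

\end{document}
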